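\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\Lc}{L_{\circ}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gH}{\mathcal{H}}

\title[Boolean TQFTs with prescribed languages]{Boolean TQFTs with prescribed interval and circle languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

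\begin{document}

\begin{abstract}
A one-dimensional Boolean TQFT with defects evaluates decorated intervals by a language and decorated circles by a circular language. We determine exactly which pairs of languages occur. This extends the construction of Im and Khovanov, which needs a distributive state space and gives one circular language, and it solves a problem of Gustafson, Im, Kaldawy, Khovanov and Lihn. The criterion can be tested in polynomial time. If the interval language has an automaton with $m$ states and the circular language has a deterministic automaton with $n$ states, then a TQFT for the pair, when one exists, can be chosen of rank at most $(m+C)\,2^{(2n-1)/3}$, for an absolute constant $C$. Rank $m\,2^{(2n-1)/3}$ can be necessary. We also characterize the evaluations of TQFTs of rank at most $d$ by relations among permutation cobordisms.
\end{abstract}

\maketitle
\tableofcontents

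\section{Introduction}

\subsection{Topological theories and their realizations}

Fix a finite alphabet $\Sigma$ and let $\Bool=\{0,1\}$, with $1+1=1$, be the Boolean semiring. A compact oriented one-manifold with dots labelled by letters of $\Sigma$ is a union of intervals, which carry words, and circles, which carry words up to rotation. A multiplicative $\Bool$-valued evaluation of such manifolds is therefore a pair
\[
\alpha \ = \ (L_I,\Lc)
\]
of subsets of $\Sigma^{\ast}$, where $\Lc$ is \emph{circular}, that is, invariant under rotation of words.

Im and Khovanov~\cite{IK} apply the universal construction to $\alpha$. They obtain a monoidal category $\CCC_{\alpha}$ and state spaces of oriented $0$-manifolds, which usually fail the tensor product axiom of a TQFT. Their main theorem~\cite[Section~4.4]{IK} treats a regular language $L_I$ whose state space $A(-)$ is a projective $\Bool$-semimodule, or equivalently a distributive lattice. It attaches to $L_I$ a circular language $\Lc$ for which $\CCC_{\alpha}$ is a Boolean TQFT.

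Projectivity cannot be dropped if $\CCC_{\alpha}$ itself is to be the TQFT, since the state space of a point in any TQFT is projective. The question that makes sense for all $\alpha$ is whether \emph{some} Boolean TQFT evaluates intervals and circles according to $\alpha$. We then say that the TQFT \emph{realizes} $\alpha$. The following work is closest to this question.
\begin{itemize}
\item Gustafson, Im, Kaldawy, Khovanov and Lihn~\cite{GIKKL} show that every nondeterministic automaton defines a Boolean TQFT. Its circle language is the \emph{trace language} of the automaton, the set of labels of closed paths. Thus every regular $L_I$ occurs with some $\Lc$. They observe that trace languages are regular and closed under powers, and they pose the problem of finding all $\Lc$ that occur with a given $L_I$.
\item Im, Khovanov and Ostrik~\cite{IKO} study the realization problem over a field, where it becomes the theory of pseudocharacters.
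\item Calbrix and Nivat~\cite{CN} write a regular language closed under powers as a finite union of languages of the form $K^+$. B\'eal, Carton and Reutenauer~\cite{BCR} study the words that have \emph{some power} labelling a closed path of a deterministic automaton. For our problem one has to control the exact labels of all closed paths.
\end{itemize}
In this paper we solve the realization problem, and we find the largest rank that a realization may require, up to a constant factor.

\subsection{Summary}

Call a word $v$ \emph{iterable} in a language $L$ if every power of $v$ is a factor of some word of $L$. Our main result, Theorem~\ref{thm_main}, says that $(L_I,\Lc)$ is realized by a Boolean TQFT if and only if
\begin{enumerate}
\item $L_I$ and $\Lc$ are regular,
\item $\Lc$ is closed under positive powers,
\item every word iterable in $L_I\cup\Lc$ has a positive power in $\Lc$.
\end{enumerate}
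There is no hypothesis on state spaces. The conditions can be checked in polynomial time (Corollary~\ref{cor_decide}).

The size of a realization is governed by the function
\begin{equation}\label{eq_theta}
\theta(n) \ := \ 2^{(2n-1)/3}.
\end{equation}
Let $\rk(\alpha)$ be the least rank of a TQFT realizing $\alpha$. Consider all realizable $\alpha$ such that $L_I$ has an automaton with $m\ge 1$ states and $\Lc$ has a complete deterministic automaton with $n$ states. Theorems~\ref{thm_main} and~\ref{thm_lower} give
\[
m\,\theta(n) \ \le \ \max \rk(\alpha) \ \le \ (m+C)\,\theta(n),
\]
where $C$ is an absolute constant and the lower bound is for $n\equiv 2 \pmod 3$. By monotonicity, the maximum has order $m\,4^{n/3}$ for all $m\ge 1$ and $n\ge 2$. We do not optimize $C$. The alphabet in the lower bound grows linearly with $n$, and we do not determine the growth rate over a fixed alphabet.

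Section~\ref{sec_review} reviews Boolean TQFTs, automata and finite monoids.

Section~\ref{sec_idem} contains the main construction. For a homomorphism from $\Sigma^{\ast}$ to a monoid with $n$ elements, it gives a complete deterministic automaton with at most $\theta(n)$ states in which every closed path, suitably rotated, maps to an idempotent. The existence of such automata is known. It follows from the theorem of Le~Sa\"ec, Pin and Weil on idempotent stabilizers~\cite{LPW}, and it is closely related to Simon's factorization forests~\cite{Si} and their refinements by Colcombet~\cite{Co} and by Gastin and Krishna~\cite{GK}. The new point here is the bound $\theta(n)$, which is attained for every $n\equiv 2\pmod 3$.

Section~\ref{sec_real} proves the classification and the two bounds on the rank.

Section~\ref{sec_perm} treats each rank separately. Theorem~\ref{thm_perm} says that an arbitrary evaluation $\alpha$ has a realization of rank at most $d$ if and only if certain relations among permutations hold in $\CCC_{\alpha}$.

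Section~\ref{sec_examples} gives examples. One of them shows that the usual pseudocharacter identity does not imply realizability over $\Bool$.

\section{Boolean TQFTs, automata and finite monoids}\label{sec_review}

\subsection{TQFTs and automata}

We write $\epsilon$ for the empty word. An \emph{automaton} is a finite oriented graph with edges (transitions) labelled by letters, together with sets of initial and accepting vertices (states). Any of these sets may be empty. A \emph{cycle} is a closed path, not necessarily simple and possibly of length zero. The \emph{trace language} is the set of labels of cycles. An automaton is \emph{trim} if every state lies on a path from an initial to an accepting state.

A \emph{deterministic} automaton has one start state and at most one transition $q\to q\cdot a$ for each state $q$ and letter $a$. It is \emph{complete} if all $q\cdot a$ are defined. A word is \emph{readable} if it labels a path from the start state.

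Let $\CCC_{\Sigma}$ be the category of oriented one-dimensional cobordisms with $\Sigma$-labelled dots and with inner endpoints allowed~\cite[Section~3.1]{IK}. A \emph{Boolean TQFT} is a symmetric monoidal functor $\mcF$ from $\CCC_{\Sigma}$ to $\Bool$-semimodules. We use the following description from~\cite{GIKKL}, also stated in~\cite[Section~2]{IK2}. Such a functor amounts to a finite projective semimodule $P=\mcF(+)$, endomorphisms $m_a$ of $P$ for $a\in\Sigma$, a vector $v_0$ and a covector $v^{\ast}$. For $w=a_1\cdots a_k$ put $m_w=m_{a_k}\cdots m_{a_1}$. The interval carrying $w$ evaluates to $v^{\ast}(m_wv_0)$, and the circle carrying $w$ evaluates to the trace of $m_w$. When $P=\Bool^d$, these data are an automaton with $d$ states, $L_I$ is its accepted language and $\Lc$ is its trace language. In this case we also say that the automaton realizes $(L_I,\Lc)$.

The \emph{rank} of $\mcF$ is the least number of generators of $P$.

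\begin{prop}\label{prop_free}
An evaluation is realized by a Boolean TQFT of rank at most $d$ if and only if it is realized by an automaton with at most $d$ states.
\end{prop}

\begin{proof}
An automaton with $d$ states gives a TQFT of rank $d$. Conversely, let $\mcF$ have rank $d$. We may assume $d\ge 1$, since rank $0$ corresponds to the empty automaton. A surjection $p:\Bool^d\lra P$ has a section $\iota$, because $P$ is projective. Consider the automaton given by $\iota m_ap$, $\iota v_0$ and $v^{\ast}p$. Since $p\iota=\id_P$, it has the same values as $\mcF$ on intervals. By cyclicity of the trace, it has the same values on circles with at least one dot. On the circle without dots the automaton has value $1$, and $\mcF$ has the value of the trace of $\iota p$. This is a nonzero idempotent Boolean matrix, so its graph has a cycle of positive length, and idempotence gives a nonzero diagonal entry. The trace is therefore $1$.
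\end{proof}

\begin{prop}\label{prop_synt}
The syntactic monoid of a regular circular language $L$ can be identified with the set of states of its minimal complete deterministic automaton.
\end{prop}

\begin{proof}
We have $xuy\in L$ if and only if $uyx\in L$. So the syntactic congruence of $L$ equals its right congruence.
\end{proof}

\subsection{Green's relations}

Let $M$ be a finite monoid. Elements $s,t$ are $\gR$-, $\gL$- or $\gJ$-equivalent if $sM=tM$, $Ms=Mt$ or $MsM=MtM$, respectively, and $\gH=\gR\cap\gL$. Write $s\ge t$ if $t\in MsM$. This preorder induces a partial order on $\gJ$-classes, and we use $\ge$ and $>$ for both elements and classes. Factors of a product are $\ge$ the product. If $r$ and $rst$ lie in one $\gR$-class, then $rs$ lies in it too.

A $\gJ$-class is \emph{regular} if it contains an idempotent. The largest $\gJ$-class is the group of units, and the smallest is the minimal ideal $J_{\min}$. Both are regular. We need the following standard facts, see~\cite[Appendix~A]{RS}.
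\begin{enumerate}
\item[(G1)] If $st$ is $\gJ$-equivalent to $s$, then it is $\gR$-equivalent to $s$. If $st$ is $\gJ$-equivalent to $t$, then it is $\gL$-equivalent to $t$.
\item[(G2)] If $r$ and $rs$ are $\gR$-equivalent, then right multiplication by $s$ maps the $\gH$-class of $r$ bijectively onto that of $rs$. Within a $\gJ$-class, all $\gH$-classes have the same size, and so do all $\gR$-classes.
\item[(G3)] Every $\gR$-class and every $\gL$-class of a regular class $J$ contains an idempotent. For $x,y\in J$, we have $xy\in J$ if and only if some idempotent is $\gL$-equivalent to $x$ and $\gR$-equivalent to $y$.
\end{enumerate}
For an $\gR$-class $R$ in a regular class $J$,
\begin{equation}\label{eq_above}
s\ge J \quad\Longleftrightarrow\quad Rs\cap R\ne\varnothing .
\end{equation}
Indeed, let $e\in R$ be idempotent. If $e=xsy$, then $e=exsy$, so $ex$ and $exs$ lie in $R$. The converse is clear.

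\begin{prop}\label{prop_stab}
For every $\gR$-class $R$ of $M$ there is a regular $\gJ$-class $J(R)\ge R$ such that $y\ge J(R)$ whenever $x\in R$ and $xy\in R$.
\end{prop}

\begin{proof}
Fix $x_0\in R$ and consider the submonoid $S=\{s\mid x_0s=x_0\}$. Let $e$ be an idempotent in the minimal ideal of $S$, and let $J(R)$ be its $\gJ$-class in $M$. From $x_0e=x_0$ we get $J(R)\ge R$. If $x,xy\in R$, write $x=x_0u$ and $x_0=xyu'$. Then $uyu'\in S$, so $e\in S\,uyu'\,S$ and $y\ge e$.
\end{proof}

\section{Automata with idempotent cycles}\label{sec_idem}

Fix a homomorphism $\varphi:\Sigma^{\ast}\lra M$ to a finite monoid. We call $\varphi(w)$ the \emph{value} of $w$. We say that an automaton \emph{has idempotent cycles} if the label of every cycle has a rotation with idempotent value.

The function $\theta$ of \eqref{eq_theta} satisfies
\begin{equation}\label{eq_num}
x\le\theta(x),\qquad x\,2^{x-1}\le\theta(2x)\qquad\text{for integers }x\ge 1.
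\end{equation}
These inequalities say that $x^3\le 2^{2x-1}$ and $x^3\le 2^{x+2}$. They are checked directly for $x\le 4$, and then follow by induction from $(5/4)^3<2$.

\subsection{An automaton for one regular class}

\begin{prop}\label{prop_D}
For each regular $\gJ$-class $J$ there is a deterministic automaton $D_J$ with the following properties.
\begin{enumerate}
\item[(a)] A word $w$ is readable in $D_J$ if and only if $\varphi(w)\ge J$.
\item[(b)] If $v$ labels a cycle of $D_J$, then $r\varphi(v)=r$ for some $r\in J$.
\item[(c)] The number $p_J$ of states is at most $\theta(|J|)$ and at most $|J|\,2^{|J|/2}$. If $|J|=1$, then $p_J=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an $\gR$-class $R\subset J$ and an element $r_0\in R$.

Suppose first that $J=R$. Take $J$ as the set of states and $r_0$ as the start state, and put $r\cdot a=r\varphi(a)$ when this product is in $J$. Property (b) is clear, and (c) follows from \eqref{eq_num}. For (a) we must show that $s\ge J$ implies $r_0s\in J$. By (G3), $J$ is closed under multiplication. By \eqref{eq_above}, $rs\in J$ for some $r\in J$. Hence $rsr$, $sr$, $r_0sr$ and $r_0s$ lie in $J$, in this order.

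Now suppose that $J$ has at least two $\gR$-classes. Let $R$ consist of $b$ $\gH$-classes of size $g$, so that $|J|\ge 2bg$. A state is a pair $(S,r)$, where $S$ is a nonempty union of $\gH$-classes of $R$ and $r\in S$. The start state is $(R,r_0)$. For a letter $a$, the set $S'=S\varphi(a)\cap R$ is a union of $\gH$-classes by (G2). If $S'$ is empty, there is no transition. Otherwise we go to $(S',r')$, where $r'=r\varphi(a)$ if this product is in $R$, and $r'$ is a fixed element of $S'$ if it is not.

After reading $w$ from the start state, the first coordinate is $R\varphi(w)\cap R$. So (a) follows from \eqref{eq_above}. The size of $S$ never increases, so it is constant along a cycle. No element of $S$ can then leave $R$, and the second coordinate is multiplied by $\varphi(a)$ at every step. This gives (b). Finally, with $t=bg\le |J|/2$, we have $p_J=bg\,2^{b-1}\le t\,2^{t-1}$, and (c) follows from \eqref{eq_num}.
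\end{proof}

For regular classes $J_1,\dots,J_c$ with $c\ge 1$ we also have
\begin{equation}\label{eq_sum}
p_{J_1}+\dots+p_{J_c}\ \le\ \theta(|J_1|+\dots+|J_c|).
\end{equation}
If all the classes are singletons, this is \eqref{eq_num}. Otherwise, start from a class with at least two elements and add the others one at a time. At each step use $\theta(x)+1\le\theta(x+1)$ or $\theta(x)+\theta(y)\le\theta(x+y)$. Both hold for $x,y\ge 2$, because then $\theta(x),\theta(y)\ge 2$.

\subsection{The recursive construction}

We now define a deterministic automaton $A_J$ for each regular class $J$, working from the top down. The cyclic passage through the classes directly above $J$ is borrowed from the automata associated with Zielonka trees~\cite{Zi,CCF}.

If $J$ is the group of units, put $A_J=D_J$. Otherwise let $J_1,\dots,J_c$ be the minimal elements among the regular classes strictly above $J$. There is at least one. Put
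\[
Z_J \ := \ \{s\in M\mid s>J \ \text{ and } \ s\not\ge J_i \text{ for all } i\},\qquad \nu:=|Z_J|.
\]
Define a complete deterministic automaton $E_J$ whose states are the triples
\[
(t,i,q),\qquad t\in\Z/(\nu+1),\quad 1\le i\le c,\quad q \text{ a state of } A_{J_i}.
\]
Let $q_i$ be the start state of $A_{J_i}$, and let $(0,1,q_1)$ be the start state of $E_J$. A letter $a$ takes $(t,i,q)$ to $(t,i,q\cdot a)$ if $q\cdot a$ is defined. If it is not, then $a$ takes $(t,i,q)$ to $(t,i+1,q_{i+1})$ for $i<c$, and to $(t+1,1,q_1)$ for $i=c$. A transition of this second kind is called a \emph{switch}. Let
\[
A_J \ := \ D_J\times E_J
\]
be the product automaton, in which both factors read the same letter. Write $h(J)$ for the number of elements of $M$ strictly above $J$.

\begin{prop}\label{prop_A}
For every regular class $J$:
\begin{enumerate}
\item[(a)] a word $w$ is readable in $A_J$ if and only if $\varphi(w)\ge J$;
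\item[(b)] $A_J$ has idempotent cycles;
\item[(c)] $A_J$ has at most $p_J\,4^{h(J)/3}$ states.
\end{enumerate}
\end{prop}

\begin{proof}
For the group of units, all three statements follow from Proposition~\ref{prop_D}, and every cycle has value $1$. Let $J$ be another regular class, and assume the statements for $J_1,\dots,J_c$.

(a) This holds for $D_J$, and $E_J$ is complete.

(b) A cycle without switches projects to a cycle of some $A_{J_i}$, and the induction hypothesis applies. On a cycle with a switch, the pair $(t,i)$ runs through all its values in cyclic order. Rotate the cycle so that it begins just after a switch into $(0,1,q_1)$, and let $v$ be its label. Cutting after the switches gives
\[
v=u_1u_2\cdots u_{\rho},\qquad \rho\ge\nu+1,
\]
where each $u_j$ is a product $y_1\cdots y_c$ in which $y_i$ is not readable in $A_{J_i}$. By (a) for $J_i$, we have $\varphi(y_i)\not\ge J_i$. Consequently,
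\begin{equation}\label{eq_round}
\varphi(u_j)\not\ge J_i\qquad\text{for all } i,j.
\end{equation}
Projecting the cycle to $D_J$ gives $r\in J$ with $r\varphi(v)=r$. In particular, $\varphi(v)\ge J$.

We claim that $\varphi(v)\in J$. Suppose that $\varphi(v)>J$. By \eqref{eq_round}, all the elements $x_j=\varphi(u_1\cdots u_j)$, for $1\le j\le\rho$, then lie in $Z_J$. Since $\rho>\nu$, we have $x_j=x_l$ for some $j<l$. So $x_j$ and $x_{j+1}=x_j\varphi(u_{j+1})$ lie in one $\gR$-class $R$. Proposition~\ref{prop_stab} gives
\[
\varphi(u_{j+1})\ \ge\ J(R)\ \ge\ x_j\ >\ J.
\]
The class $J(R)$ is regular, so $J(R)\ge J_i$ for some $i$. This contradicts \eqref{eq_round} and proves the claim.

By (G1), $r=r\varphi(v)$ is $\gL$-equivalent to $\varphi(v)$. Write $\varphi(v)=zr$. Then
\[
\varphi(v)^2=zr\varphi(v)=zr=\varphi(v).
\]

(c) Put $k=|J_1|+\dots+|J_c|$. An element strictly above $J_i$ is strictly above $J$. It is not in $Z_J$, and it is not in any $J_l$, since these classes are pairwise incomparable. Hence $h(J_i)\le h(J)-\nu-k$. By induction, \eqref{eq_num} and \eqref{eq_sum}, the number of states of $E_J$ is at most
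\[
(\nu+1)\sum_{i=1}^c p_{J_i}\,4^{h(J_i)/3}\ \le\ \theta(\nu+1)\,\theta(k)\,4^{(h(J)-\nu-k)/3}\ =\ 4^{h(J)/3}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm_idem}
For every homomorphism from $\Sigma^{\ast}$ to a monoid with $n$ elements, there is a complete deterministic automaton with idempotent cycles and at most $\theta(n)$ states.
\end{theorem}

\begin{proof}
Every word is readable in $A_{J_{\min}}$, so the part of it that is reachable from the start state is complete. It has at most $\theta(|J_{\min}|)\,4^{(n-|J_{\min}|)/3}=\theta(n)$ states.
\end{proof}

This bound is sharp, even for nondeterministic automata; see Remark~\ref{rmk_sharp}.

\section{Realizations of a pair of languages}\label{sec_real}

\subsection{The classification}

\begin{theorem}\label{thm_main}
Let $L_I$ be a language and $\Lc$ a circular language. The evaluation $\alpha=(L_I,\Lc)$ is realized by a Boolean TQFT if and only if the following conditions hold.
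\begin{enumerate}
\item $L_I$ and $\Lc$ are regular.
\item If $w\in\Lc$, then $w^k\in\Lc$ for all $k\ge 1$.
\item If $v$ is iterable in $L_I\cup\Lc$, then $v^k\in\Lc$ for some $k\ge 1$.
\end{enumerate}
Moreover, there is an absolute constant $C$ with the following property. If (1)--(3) hold, $L_I$ is accepted by an automaton with $m$ states, and $\Lc$ is accepted by a complete deterministic automaton with $n$ states, then $\alpha$ is realized by a TQFT with free state spaces and rank at most
\[
(m+C)\,2^{(2n-1)/3}.
\]
\end{theorem}

\begin{proof}
{\it Necessity.} By Proposition~\ref{prop_free}, a realizable $\alpha$ comes from an automaton, say with $d$ states. Its trace language is the union, over the states $q$, of the regular languages of cycles at $q$. This gives (1) and (2), as noted in~\cite[Proposition~3.3]{GIKKL}. If $v$ is iterable in $L_I\cup\Lc$, then $v^d$ labels a path. Two of the $d+1$ states at the ends of the copies of $v$ coincide, so some $v^k$ with $1\le k\le d$ labels a cycle.

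\smallskip

{\it Sufficiency.} Assume (1)--(3). If both languages are empty, take the empty automaton. Otherwise $\epsilon$ is iterable, so $\epsilon\in\Lc$, and only cycles of positive length need attention. Let $\varphi:\Sigma^{\ast}\lra M$ be the homomorphism onto the syntactic monoid of $\Lc$, and write $\Lc=\varphi^{-1}(F)$. By Proposition~\ref{prop_synt} we may assume that $|M|=n$. We will use the following observation twice.
\begin{itemize}
\item[($\ast$)] If $v$ is iterable in $L_I\cup\Lc$ and has a rotation $v'$ with idempotent value, then $v\in\Lc$.
\end{itemize}
Indeed, $v^k\in\Lc$ for some $k\ge 1$, so its rotation $(v')^k$ is in $\Lc$. The words $(v')^k$ and $v'$ have the same value. So $v'\in\Lc$, and hence $v\in\Lc$.

We build one automaton for the intervals and another for the circles.

\smallskip

{\it Intervals.} Let $N$ be a trim automaton for $L_I$ with at most $m$ states. Let $Q_I$ be the product of $N$ with the automaton of Theorem~\ref{thm_idem}, all of whose states we declare accepting. Then $Q_I$ accepts $L_I$ and has at most $m\,\theta(n)$ states. A cycle of $Q_I$ projects to a cycle of $N$, so its label is iterable in $L_I$. It also projects to a cycle of the second factor. By ($\ast$), its label is in $\Lc$.

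\smallskip

{\it Circles.} For $x\in M$, write $A[x]$ for $A_{J(R)}$, where $R$ is the $\gR$-class of $x$ and $J(R)$ is given by Proposition~\ref{prop_stab}. Define a deterministic automaton $B$ whose states are the pairs $(x,q)$ with $x\in M$ and $q$ a state of $A[x]$. It starts at $x=1$ and the start state of $A[1]$. A letter $a$ replaces $x$ by $x'=x\varphi(a)$. If $x'$ is $\gR$-equivalent to $x$, then $q$ is replaced by $q\cdot a$, and there is no transition when $q\cdot a$ is undefined. If $x'$ is not $\gR$-equivalent to $x$, then $q$ is replaced by the start state of $A[x']$.

Every word is readable in $B$. Indeed, suppose that the first coordinate has stayed in a class $R$ while a word $y$ was read. Then $\varphi(y)\ge J(R)$ by Proposition~\ref{prop_stab}, so $y$ is readable in $A_{J(R)}$ by Proposition~\ref{prop_A}(a). After reading $w$ from the start state, the first coordinate is $\varphi(w)$.

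For $s\in F$, form an automaton $B_s$ in three steps.
\begin{itemize}
\item Keep the states $(x,q)$ of $B$ with $s\in xM$, and the transitions between them.
\item Add a new state $\star$ with the same outgoing transitions as the start state.
\item For each transition ending at a state of the form $(s,q)$, including those from $\star$, add a transition with the same source and label that ends at $\star$.
\end{itemize}
A nonempty word labels a path from $\star$ to $\star$ with no intermediate visit to $\star$ if and only if its value is $s$. In particular, every nonempty word of value $s$ is in the trace language of $B_s$.

Conversely, let $v\ne\epsilon$ label a cycle of $B_s$. If the cycle passes through $\star$, then a rotation of $v$ has value $s^k$ for some $k\ge 1$. By (2), $s^k\in F$, so $v\in\Lc$. Suppose that the cycle avoids $\star$ and starts at $(x,q)$. The right ideal generated by the first coordinate can only shrink along a path, so this coordinate stays in the $\gR$-class of $x$. The second coordinate therefore describes a cycle of $A[x]$, and $v$ has a rotation with idempotent value. Also, $x\varphi(v)=x$ and $s\in xM$, so every power of $v$ is a factor of a word of value $s$. Thus $v$ is iterable in $\Lc$, and $v\in\Lc$ by ($\ast$).

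Let $Q_{\circ}$ be the disjoint union of the $B_s$ over $s\in F$, with no initial or accepting states. Its trace language is exactly $\Lc$. Hence $Q_I\sqcup Q_{\circ}$ realizes $\alpha$.

\smallskip

{\it The size of $Q_{\circ}$.} List the $\gJ$-classes of $M$ so that each class comes before those strictly below it. Consider a class $J$ with $j$ elements that is followed in the list by $d$ elements of $M$, and so is preceded by $n-d-j$ elements. Let $x\in J$. Then $A[x]=A_{J'}$ for a regular class $J'\ge J$. We apply Propositions~\ref{prop_D}(c) and~\ref{prop_A}(c). If $J'>J$, then $A[x]$ has at most $4^{(|J'|+h(J'))/3}\le 4^{(n-d-j)/3}$ states. If $J'=J$, it has at most
\[
j\,2^{j/2}\,4^{(n-d-j)/3}\ =\ j\,2^{-j/6}\,4^{(n-d)/3}
\]
states. The second bound thus holds in both cases. The element $x$ occurs in $B_s$ only if $x\ge s$, which leaves at most $d+j$ choices of $s$. Different classes have different values of $d$. Counting also the states $\star$, we find that $Q_{\circ}$ has at most
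\[
n+4^{n/3}\sum_{j\ge 1}\sum_{d\ge 0} j^2(d+j)\,2^{-j/6}\,4^{-d/3}
\]
states. The series converges, so this is at most $C\,\theta(n)$ for an absolute constant $C$.
\end{proof}

For a fixed regular language $L_I$, the theorem lists all trace languages of automata that accept $L_I$, which is the problem posed in~\cite{GIKKL}. Taking $L_I=\varnothing$ gives the following.

\begin{corollary}
A language $L$ is the trace language of an automaton if and only if it is regular, circular, closed under positive powers, and contains a positive power of every word iterable in $L$.
\end{corollary}

\begin{corollary}\label{cor_decide}
Given an automaton for $L_I$ and a deterministic automaton for a circular language $\Lc$, one can decide in polynomial time whether $(L_I,\Lc)$ is realized by a Boolean TQFT.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_synt}, minimizing the second automaton gives $M$, $\varphi$ and $F$. Products in $M$ are computed using representative words. Condition (2) says that $s^k\in F$ for $s\in F$ and $1\le k\le |M|$.

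Let $N$ be the trimmed disjoint union of the two given automata. It accepts $L_I\cup\Lc$. The label of a cycle of $N$ is iterable in $L_I\cup\Lc$, and every iterable word has a positive power that labels a cycle of $N$. So (3) holds if and only if the value of every cycle of $N$ has a positive power in $F$. The values of the cycles at a state $q$ are the elements $s$ such that $(q,s)$ is reachable from $(q,1)$ in the product of $N$ with the right Cayley graph of $M$.
\end{proof}

\subsection{The lower bound on the rank}

For $h\ge 0$ consider the alphabet
\[
\Gamma_h \ = \ \{b_0\}\cup\{a_i,b_i\mid 1\le i\le h\}.
\]
The \emph{level} of a word is the largest index that occurs in it, and $\epsilon$ has level $0$. To a word $w$ of level $i$ assign a value as follows. If $i\ge 1$ and $w$ has exactly one letter of index $i$, namely $a_i$, the value is a symbol $x_i$. Otherwise the value is $(i,\pi)$, where $\pi\in\Z/2$ is the parity of the number of letters $b_i$ in $w$.

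The value of a product depends only on the values of its factors. If the levels differ, it is the value of the factor of higher level. If both levels are $i$, it is $(i,\pi+\pi')$, where $x_i$ is given parity $0$. We obtain a homomorphism onto a commutative monoid $M_h$ with $3h+2$ elements, whose idempotents are the elements $(i,0)$. Let $K_h\subset\Gamma_h^{\ast}$ be the language of words with idempotent value. It is circular, it is closed under powers, and it contains the square of every word.

For a set of letters $\Gamma$, a \emph{$\Gamma$-component} of an automaton is a strongly connected component of the graph formed by all states and the transitions with labels in $\Gamma$. Call it \emph{full} if every word in $\Gamma^{\ast}$ labels a path inside it.

\begin{prop}\label{prop_full}
For every nonempty automaton and every $\Gamma$ there is a word $z\in\Gamma^{\ast}$ such that each path labelled $z$ meets a full $\Gamma$-component.
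\end{prop}

\begin{proof}
For each $\Gamma$-component that is not full, choose a word of $\Gamma^{\ast}$ that labels no path inside it. Let $y$ be the product of these words and put $z=y^d$, where $d$ is the number of states. A path labelled $z$ changes component fewer than $d$ times. So it reads some copy of $y$ inside a single component, and this component is full.
\end{proof}

\begin{prop}\label{prop_count}
Suppose that every word of $\Gamma_h^{\ast}$ that labels a cycle of an automaton is in $K_h$. Then, for $0\le i\le h$, every full $\Gamma_i$-component has at least $2\cdot 4^i$ states.
\end{prop}

\begin{proof}
Let $X$ be a full $\Gamma_i$-component, considered with its $\Gamma_i$-labelled transitions. Each cycle in $X$ has an even number of letters $b_i$. Since $X$ is strongly connected, it splits into two sides such that the $b_i$-transitions change sides and the other transitions do not. Both sides are nonempty, which settles the case $i=0$.

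For $i\ge 1$, let $z$ be the word of Proposition~\ref{prop_full} for $\Gamma_{i-1}$. Take a path in $X$ labelled
\[
z\,a_i\,z\ b_i\ z\,a_i\,z .
\]
The four copies of $z$ meet full $\Gamma_{i-1}$-components $Y_1,Y_2,Y_3,Y_4$. All of them are contained in $X$, with $Y_1,Y_2$ on one side and $Y_3,Y_4$ on the other. If $Y_1=Y_2$, there is a cycle with one letter $a_i$ and all other letters in $\Gamma_{i-1}$. Its value is $x_i$, which is impossible. For the same reason $Y_3\ne Y_4$. So the four components are disjoint, and the bound follows by induction.
\end{proof}

\begin{theorem}\label{thm_lower}
Let $m\ge 1$, $h\ge 0$ and $n=3h+2$. There is a realizable evaluation $\alpha=(L_I,\Lc)$ such that $L_I$ has an automaton with $m$ states, $\Lc$ has a complete deterministic automaton with $n$ states, and
\[
\rk(\alpha)\ \ge\ m\,2^{(2n-1)/3}.
\]
\end{theorem}

\begin{proof}
Let $\Sigma=\Gamma_h\sqcup\{\#\}$. Let $L_I$ consist of the words with exactly $m-1$ letters $\#$, and let $\Lc$ consist of the words that lie in $K_h$ once all letters $\#$ are erased. Counting the letters $\#$ gives an automaton with $m$ states for $L_I$. The Cayley graph of $M_h$, with $\#$ acting trivially, is a complete deterministic automaton for $\Lc$. The language $\Lc$ is circular, is closed under powers and contains all squares. So $\alpha$ is realizable by Theorem~\ref{thm_main}.

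Take an automaton that realizes $\alpha$, and let $z$ be the word of Proposition~\ref{prop_full} for $\Gamma_h$. An accepting path for $(z\#)^{m-1}z$ meets a full $\Gamma_h$-component during each of the $m$ copies of $z$. These components are distinct. Otherwise a part of the path containing $\#$ could be replaced by a path without $\#$, and a word with fewer than $m-1$ letters $\#$ would be accepted. By Proposition~\ref{prop_count}, the automaton has at least $m\cdot 2\cdot 4^h=m\,\theta(n)$ states. Now apply Proposition~\ref{prop_free}.
\end{proof}

\begin{remark}\label{rmk_sharp}
Suppose that an automaton over $\Gamma_h$ has idempotent cycles with respect to $M_h$, and that every word labels a path in it. It then has a full $\Gamma_h$-component, and hence at least $\theta(3h+2)$ states. So Theorem~\ref{thm_idem} is exact for $n\equiv 2\pmod 3$. Since $K_h$ contains all squares, the same lower bound holds for any automaton with trace language $K_h$. It also applies to the good automata of Gastin and Krishna~\cite{GK}, which have idempotent cycles. Their exponential size, noted in that paper, is therefore unavoidable.
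\end{remark}

\section{Permutation relations and TQFTs of a given rank}\label{sec_perm}

Over an algebraically closed field of characteristic zero, traces of representations are recognized by the vanishing of an antisymmetrizer. This is the theory of pseudocharacters, whose diagrammatic form is explained in~\cite{IKO}. A related criterion for partition functions of vertex models is proved in~\cite{DGLRS}. We give a Boolean counterpart, in which no regularity is assumed.

The symmetric group $S_N$ acts on the object $+^N$ of $\CCC_{\alpha}$ by permutation cobordisms. For morphisms in $\CCC_{\alpha}$, write $f\le g$ if $f+g=g$. For a subset $T\subset S_N$ consider the relation
\begin{equation}\label{eq_perm}
\id_{+^N}\ \le\ \sum_{\sigma\in T}\sigma .
\end{equation}
Morphisms in $\CCC_{\alpha}$ are compared by evaluating all their closures, so \eqref{eq_perm} has the following meaning. Let $W$ be a union of decorated intervals and circles, with $N$ numbered interior \emph{marks} placed away from the dots. Cut $W$ at the marks. For each $i$, join the piece that arrives at mark $i$ to the piece that leaves mark $\sigma(i)$, and call the result $W_{\sigma}$. Relation \eqref{eq_perm} says that whenever $\alpha(W)=1$, we have $\alpha(W_{\sigma})=1$ for some $\sigma\in T$.

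Call $T$ \emph{$d$-covering} if for each colouring $c:\{1,\dots,N\}\lra\{1,\dots,d\}$ there is $\sigma\in T$ with $c\sigma=c$. For instance, the transpositions in $S_{d+1}$ form a $d$-covering set.

\begin{theorem}\label{thm_perm}
Let $\alpha$ be any evaluation and let $d\ge 1$. Then $\alpha$ is realized by a Boolean TQFT of rank at most $d$ if and only if \eqref{eq_perm} holds in $\CCC_{\alpha}$ for all $N$ and all $d$-covering subsets $T\subset S_N$.
\end{theorem}

\begin{proof}
Suppose that an automaton with at most $d$ states realizes $\alpha$, and that $\alpha(W)=1$. Choose an accepting path for each interval of $W$ and a cycle for each circle. These colour the marks by states. If $\sigma$ preserves the colouring, the pieces of these paths assemble into accepting paths and cycles for $W_{\sigma}$. So $\alpha(W_{\sigma})=1$.

Conversely, assume the relations. We may suppose that $L_I\cup\Lc\ne\varnothing$. Take an interval or a circle that evaluates to $1$, and put $d+1$ marks on a segment without dots. Each transposition of these marks splits off a circle without dots. Hence $\epsilon\in\Lc$.

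Fix $\ell\ge 1$. Let $W$ consist of $\ell\,d^{\ell+1}$ copies of the interval carrying $w$, for each $w\in L_I$ with $|w|\le\ell$, and the same number of copies of the circle carrying $w$, for each $w\in\Lc$ with $1\le|w|\le\ell$. Then $\alpha(W)=1$. Put one mark in each component of the complement of the dots. The marks cut $W$ into \emph{letter pieces}, each with one dot, and the \emph{initial} and \emph{final pieces} of intervals.

Let $c$ be a colouring of the marks by $d$ colours. Each component of $W$ has at most $\ell+1$ marks. So for each of the intervals and circles above we can select $\ell$ copies that are coloured identically. Define an automaton $Q_c$ whose states are the $d$ colours. Its transitions, initial states and accepting states are read off from the letter, initial and final pieces of the selected copies. Then $Q_c$ accepts every word of $L_I$ of length at most $\ell$, and its trace language contains every word of $\Lc$ of length at most $\ell$. Each of its transitions comes from at least $\ell$ different letter pieces.

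Call $c$ \emph{bad} if some word $v$ with $|v|\le\ell$ is accepted by $Q_c$ but is not in $L_I$, or labels a cycle of $Q_c$ but is not in $\Lc$. In the second case $v\ne\epsilon$. For a bad $c$, choose distinct letter pieces for the successive transitions of the offending path. In the first case choose also an initial and a final piece with the appropriate colours. Join the chosen pieces consecutively into an interval or a circle carrying $v$. Exactly one piece arrives at each mark and exactly one leaves it, so these joins define a colour-preserving partial injection on the marks. Extend it to a colour-preserving permutation $\sigma_c$. Then $W_{\sigma_c}$ has a component that evaluates to $0$, and $\alpha(W_{\sigma_c})=0$.

If all colourings were bad, the permutations $\sigma_c$ would form a $d$-covering set violating \eqref{eq_perm}. So some $Q_c$ agrees with $\alpha$ on all intervals and circles with at most $\ell$ dots. There are only finitely many automata on $d$ given states. One of them works for infinitely many $\ell$, and it realizes $\alpha$.
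\end{proof}

\section{Examples}\label{sec_examples}

\begin{example}
Let $\Sigma=\{a\}$ and $L_I=(a^2)^{\ast}$. Three circle languages for this $L_I$ are examined in~\cite[Section~6]{IK}. The first, $(a^2)^{\ast}$, comes from the theorem of Im and Khovanov. The second, $a(a^2)^{\ast}$, is not closed under powers, so it has no realization. The third, $a^{\ast}$, satisfies the conditions of Theorem~\ref{thm_main}. It is realized by a cycle of length two together with a separate loop.
\end{example}

\begin{example}
Let $\Sigma=\{a,b\}$. The language consisting of $\epsilon$ and all words that contain $a$ is regular, circular and closed under powers. The word $b$ is iterable in it, but has no positive power in it. So this language is not the circle language of any Boolean TQFT, and condition (3) does not follow from (1) and (2).
\end{example}

\begin{example}
Suppose that $L_I$ is regular and every word is a factor of a word of $L_I$, as for $L_I=(a+b)^{\ast}b(a+b)$. The circle languages that occur with $L_I$ are exactly the regular circular languages that are closed under positive powers and contain a positive power of every word. Each of them occurs with every regular interval language.
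\end{example}

\begin{example}
Without subtraction, the vanishing of the antisymmetrizer on $N$ strands reads
\begin{equation}\label{eq_antisym}
\sum_{\sigma\text{ even}}\sigma\ =\ \sum_{\sigma\text{ odd}}\sigma .
\end{equation}
Take $\Sigma=\{a\}$, $L_I=\varnothing$ and $\Lc=\{a^k\mid k\ne 3\}$. Since $a\in\Lc$ and $a^3\notin\Lc$, this evaluation has no realization. Nevertheless, \eqref{eq_antisym} holds in $\CCC_{\alpha}$ for $N=7$.

To see this, we check \eqref{eq_perm} for the set of transpositions in $S_7$. If $\alpha(W)=1$, then $W$ is a union of circles, none of which has exactly three dots. If at least three circles are marked, then two of them have numbers of dots of the same parity. A transposition merges these into a circle with an even number of dots. Otherwise some circle, with $k$ dots, has at least four marks. Fix one of them, and count the dots from it to each of three other marks, following the orientation. If one of the counts is different from $3$ and $k-3$, the corresponding transposition splits the circle into two circles of value $1$. If not, two of the counts are equal. Transposing those two marks gives circles with $0$ and $k$ dots. This proves \eqref{eq_perm}.

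Composing this relation with a permutation shows that each even permutation is at most the sum of the odd ones, and vice versa. This gives \eqref{eq_antisym}. Thus the relations of Theorem~\ref{thm_perm} cannot be replaced by the classical pseudocharacter identity.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCR} M.-P.~B\'eal, O.~Carton and C.~Reutenauer, \emph{Cyclic languages and strongly cyclic languages}, STACS 96, Lecture Notes in Comput. Sci. 1046, Springer, 1996.

\bibitem{CN} H.~Calbrix and M.~Nivat, \emph{Prefix and period languages of rational $\omega$-languages}, Developments in Language Theory II, World Scientific, 1996.

\bibitem{CCF} A.~Casares, T.~Colcombet and N.~Fijalkow, \emph{Optimal transformations of games and automata using Muller conditions}, ICALP 2021.

\bibitem{Co} T.~Colcombet, \emph{On factorisation forests}, arXiv:cs/0701113.

\bibitem{DGLRS} J.~Draisma, D.~Gijswijt, L.~Lov\'asz, G.~Regts and A.~Schrijver, \emph{Characterizing partition functions of the vertex model}, J. Algebra 350 (2012), 197--206.

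\bibitem{GK} P.~Gastin and S.~N.~Krishna, \emph{Unambiguous forest factorization}, arXiv:1810.07285.

\bibitem{GIKKL} P.~Gustafson, M.~S.~Im, R.~Kaldawy, M.~Khovanov and Z.~Lihn, \emph{Automata and one-dimensional TQFTs with defects}, arXiv:2301.00700.

\bibitem{IK} M.~S.~Im and M.~Khovanov, \emph{Topological theories and automata}, arXiv:2202.13398.

\bibitem{IK2} M.~S.~Im and M.~Khovanov, \emph{From finite state automata to tangle cobordisms: a TQFT journey from one to four dimensions}, arXiv:2309.00708.

\bibitem{IKO} M.~S.~Im, M.~Khovanov and V.~Ostrik, \emph{Universal construction in monoidal and non-monoidal settings, the Brauer envelope, and pseudocharacters}, arXiv:2303.02696.

\bibitem{LPW} B.~Le~Sa\"ec, J.-\'E.~Pin and P.~Weil, \emph{Semigroups with idempotent stabilizers and applications to automata theory}, Internat. J. Algebra Comput. 1 (1991), 291--314.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.

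\bibitem{Si} I.~Simon, \emph{Factorization forests of finite height}, Theoret. Comput. Sci. 72 (1990), 65--94.

\bibitem{Zi} W.~Zielonka, \emph{Infinite games on finitely coloured graphs with applications to automata on infinite trees}, Theoret. Comput. Sci. 200 (1998), 135--183.

\end{thebibliography}

\end{document}
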